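# Complete representation by partial functions: a classification of the elementary cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLean proved that the algebras completely representable by partial functions, in the signature of composition, intersection and antidomain, are axiomatised by one ∀∃∀ sentence. We extend this to a classification for a large family of signatures, including signatures with range, without intersection, and without antidomain. For each one we decide whether the meet-completely and the join-completely representable algebras form elementary classes. Every elementary class among them is axiomatised by one ∀∃∀ sentence, and we determine when that prefix is optimal. This settles both questions left open at the end of McLean's paper. The negative results come from a distributive lattice that also proves a 2012 conjecture of Egrot and Hirsch.

## 1. Introduction

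### 1.1 Definitions

Let $PF(X)$ be the set of partial functions on a set $X$. We consider the following operations.

- Composition $f;g$ (first $f$, then $g$) and intersection $f\wedge g$.
- Domain restriction $f\rhd g$ and antidomain restriction $f\rhd' g$. These are the restrictions of $g$ to $\operatorname{dom}f$ and to $X\setminus\operatorname{dom}f$.
- Preferential union $f\sqcup g=f\cup(f\rhd' g)$ and update $f[g]=f\rhd(g\sqcup f)$.
- Domain $D(f)$, antidomain $A(f)$ and range $R(f)$. These are the identity functions on $\operatorname{dom}f$, $X\setminus\operatorname{dom}f$ and $\operatorname{ran}f$.
- The empty function $0$ and the identity function $1'$.

A *signature* $\sigma$ is a set of these operations. We regard it as containing every listed operation that is term definable from it. For example,
$$f\rhd g=D(f);g=(f\rhd' g)\rhd' g,\qquad f\rhd' g=A(f);g,\qquad 0=f\rhd' f,\qquad 1'=A(0).$$

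Call $\sigma$ **admissible** if:

1. it contains $\rhd$;
2. if it contains any of $D,A,R,1'$, then it contains composition;
3. if it contains update, then it contains $\rhd'$ or $\sqcup$.

Call an admissible signature **Boolean** if it contains $\rhd'$. Every signature containing composition and antidomain is Boolean.

A *representation* of a $\sigma$-algebra $\mathfrak A$ is an embedding $\theta:\mathfrak A\to PF(X)$. A representable algebra is ordered by $a\le b\iff a\rhd b=a$, and every representation turns $\le$ into inclusion. We call $\theta$

- *join complete* if $\theta(\bigvee S)=\bigcup\theta[S]$ whenever $\bigvee S$ exists;
- *meet complete* if $\theta(\bigwedge S)=\bigcap\theta[S]$ whenever $S\neq\emptyset$ and $\bigwedge S$ exists.

Let $\mathbf J_\sigma$ and $\mathbf M_\sigma$ be the classes of algebras with a join-complete and a meet-complete representation, respectively.

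### 1.2 Previous results

McLean [7] proved that the two notions coincide for $(;,\wedge,A)$, and that the resulting class is axiomatised by a ∀∃∀ sentence but by no ∃∀∃ theory. He left open the signatures $(;,\wedge,A,R)$ and $(;,\wedge,D)$. Borlido and McLean [1] treated $(\rhd',\wedge)$.

The strongest previous results I know are in McLean [8]. That paper considers 22 Boolean signatures, none containing range. It proves the ∃∀∃ lower bound for $\mathbf M_\sigma$ for all 22, and gives a ∀∃∀ axiomatisation for 14. Those axiomatisations do not cover the eight signatures with composition but without intersection. Nor do they cover join-complete representation for the eleven signatures without intersection.

For bounded distributive lattices represented by sets, Egrot and Hirsch [3] introduced the classes jCRL and mCRL of join-completely and meet-completely representable lattices, and their intersection biCRL. They proved that the lattices with a single representation that is both join and meet complete form a non-elementary class. They conjectured that none of jCRL, mCRL and biCRL is elementary [3, Conjecture 4.7]. Egrot [2] proved the analogue of the statement about jCRL for posets. I know of no earlier proof for lattices.

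### 1.3 New results

**Theorem 1.** *Let $\sigma$ be admissible.*

*(a) $\mathbf J_\sigma$ is elementary if and only if $\sigma$ is Boolean.*

*(b) $\mathbf M_\sigma$ is elementary if and only if $\sigma$ is Boolean or $\sqcup\notin\sigma$.*

*(c) Each elementary class in (a) and (b) is axiomatised by one ∀∃∀ sentence. The others are not closed under elementary equivalence.*

*(d) Suppose that $\rhd',\sqcup\notin\sigma$, and that $\sigma$ contains range or omits composition. Then $\mathbf M_\sigma$ is the universal class of all representable algebras. In no other case is $\mathbf M_\sigma$ axiomatisable by an ∃∀∃ theory, and $\mathbf J_\sigma$ never is.*

The two questions of [7] have the following answers.

**Corollary 2.** *A $(;,\wedge,A,R)$-algebra is completely representable if and only if it is representable and atomic.*

*A $(;,\wedge,D)$-algebra is meet-completely representable if and only if it is representable and composition is completely left-distributive over meets. This class is finitely axiomatisable. The join-completely representable $(;,\wedge,D)$-algebras do not form an elementary class.*

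**Theorem 3.** *There is a complete distributive lattice that belongs to neither jCRL nor mCRL, but has an ultrapower in biCRL. Hence none of these three classes is elementary.*

The table shows what must be added to representability in the main cases. The conditions are defined in Theorems 6 and 8.

| Signature | Meet complete | Join complete |
|---|---|---|
| $(;,\wedge,A,R)$ | atomic | atomic |
| $(;,A)$ | (At), (Ld) | (J1)–(J3) |
| $(;,A,R)$ | (At) | (J1)–(J4) |
| $(;,D)$ or $(;,\wedge,D)$ | (Ld) | not elementary |
| $(;,D,R)$ or $(;,\wedge,D,R)$ | nothing | not elementary |
| $(;,D,\sqcup)$, with or without $\wedge,R$ | not elementary | not elementary |

**Credit for methods.** The cones of Section 2 are a version of the filter constructions in [4, 6] and of the action on atoms in [7]. Adjoining preimages to represent range is in the spirit of Schein's representation (see [5]) and of [9], and it uses Schein's cancellation law. The necessity of (At) and (Ld) follows ideas of [7, 8]. Section 6 uses completely prime filters as in [3]. Its overall strategy, a non-representable structure with a representable ultrapower, is that of [2].

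## 2. Places and cones

In Sections 2–5, $\sigma$ is admissible and is either Boolean or omits $\sqcup$. In the non-Boolean case this means that $\sigma\subseteq\{\rhd,\wedge,0,;,D,R,1'\}$.

Let $\mathfrak A$ be a representable $\sigma$-algebra. We check elementary laws in $\mathfrak A$ by regarding its elements as partial functions under some fixed representation. The symbol $\simeq$ means that both sides are undefined, or both are defined and equal.

An **action** is a map $\theta:\mathfrak A\to PF(X)$ preserving all operations of $\sigma$ except possibly $R$. If $R\in\sigma$, we require $\theta(R(a))$ to be the identity on some superset of $\operatorname{ran}\theta(a)$. Write $pa$ for $\theta(a)(p)$. Define the **type** of a point and the **label** of a pair by
$$\operatorname{tp}(p)=\{a:pa\text{ is defined}\},\qquad \ell(p,q)=\{a:pa=q\}.$$

Call $u\subseteq\mathfrak A$ **completely prime** if $\bigvee S\in u$ implies $S\cap u\ne\emptyset$. Directly from the definitions:

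- a representation is join complete if and only if every type is completely prime;
- it is meet complete if and only if every label is closed under existing nonempty meets.

A subset of $X$ is **closed** if it is closed under all the partial maps $\theta(a)$. Being an action is a local property: if $X$ is a union of closed subsets on each of which $\theta$ is an action, then $\theta$ is an action.

A **place** is a nonempty set $u\subseteq\mathfrak A$ such that:

- **(P1)** $a\rhd b\in u$ if and only if $a\in u$ and $b\in u$;
- **(P2)** $0\notin u$, if $0\in\sigma$;
- **(P3)** $a\rhd' b\in u$ if and only if $a\notin u$ and $b\in u$, if $\sigma$ is Boolean.

Every nonempty type in an action is a place. By (P1), if $a\in u$ and $\operatorname{dom}a\subseteq\operatorname{dom}b$, then $b\in u$. In particular, places are up-sets. If composition is present, put
$$u\cdot c=\{a:c;a\in u\}.$$

For $a,b\in u$, write $a\sim_u b$ if $e\rhd a=e\rhd b$ for some $e\in u$. Equivalently, $a$ and $b$ have a common lower bound in $u$. This is an equivalence relation, because two witnesses $e,e'$ can both be replaced by $e\rhd e'$. The class of $a$ is its **germ**, written $\langle a\rangle_u$ or $\langle a\rangle$. If $a\in u$ and $a\le b$, then $\langle a\rangle=\langle b\rangle$.

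A **test** is an element of the form $D(a)$, $R(a)$ or $1'$, for whichever of these operations are in $\sigma$. Two tests $t,t'\in u$ have the same germ, since $t\rhd t'\in u$ is a common lower bound.

The **cone** $C_u$ consists of the germs together with a **root** $*$. If $u$ contains tests, the root is their common germ. Otherwise it is an additional point. Put
$$*\,a=\langle a\rangle\quad\text{if }a\in u,\qquad\qquad \langle c\rangle a=\langle c;a\rangle\quad\text{if composition is present and }c;a\in u.$$
All other values are undefined.

Say that $u$ **separates** $a$ from $b$ if $a\in u$ and $e\rhd a\not\le b$ for every $e\in u$.

**Lemma 4.** *Let $u$ be a place.*

*(i) These rules define an action on $C_u$. The root has type $u$. The point $\langle c\rangle$ has type $u\cdot c$ if composition is present, and empty type otherwise.*

*(ii) If $u$ separates $a$ from $b$, then $*\,a\not\simeq *\,b$.*

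*(iii) If $R\in\sigma$ and $c\in u$, then $v=u\cdot c$ is a place. The map $\langle a\rangle_v\mapsto\langle c;a\rangle_u$ is an isomorphism of $C_v$ onto a closed subset of $C_u$, and it takes the root to $\langle c\rangle_u$.*

*Proof.* (i) Suppose $e\in u$ and $e\rhd c=e\rhd c'$. Since $e\rhd(c;a)=(e\rhd c);a$, we have $e\rhd(c;a)=e\rhd(c';a)$. So $c;a\in u$ if and only if $c';a\in u$, and in that case their germs agree. For a test $t\in u$ we have $t;a=t\rhd a$, so the two rules agree when the root is a germ. The maps are therefore well defined, and the types are as stated.

Call $\rhd,\rhd',\wedge,\sqcup$ and update *pointwise* operations. We first check them at the root.

- For $\rhd$ and $\rhd'$, use (P1), (P3) and the inequalities $a\rhd b\le b$ and $a\rhd' b\le b$.
- We have $a\wedge b\in u$ exactly when $a,b\in u$ and $a\sim_u b$. In that case all three germs agree.
- If $\sqcup$ or update is present, then $\sigma$ is Boolean. By the first item, $*\,c\simeq *(e\rhd c)$ for $e\in u$, and $*\,c\simeq *(e\rhd' c)$ for $e\notin u$. Take $e=a$ for $a\sqcup b$ and $e=b$ for $a[b]$, and use
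$$a\rhd(a\sqcup b)=a,\qquad a\rhd'(a\sqcup b)=a\rhd' b,$$
$$b\rhd(a[b])=a\rhd b,\qquad b\rhd'(a[b])=b\rhd' a.$$

By (P2), $0$ is undefined at the root. If composition is absent, nothing is defined at any other point, and the proof of (i) is complete.

Suppose composition is present. Then $\langle c\rangle a\simeq *(c;a)$. We have $c;0=0$, and $c;(a\circ b)=(c;a)\circ(c;b)$ for each pointwise operation $\circ$. So these operations are correct at every point. Composition is preserved because it is associative and $a;b\in u$ implies $a\in u$.

A test $t$ acts as a partial identity, by the choice of root and because $c;t\le c$. The elements $D(a)$ and $a$ have the same domain, as do $c;D(a)$ and $c;a$. Hence $D(a)$ and $a$ are defined at the same points of $C_u$. The element $1'$ is defined everywhere. If $A\in\sigma$, then $A(a)=a\rhd'1'$, so $A$ is preserved. Finally, $a;R(a)=a$ shows that $R(a)$ is defined on the range of the action of $a$.

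(ii) The value $*\,a$ is defined. If $*\,b=*\,a$, then $e\rhd a=e\rhd b\le b$ for some $e\in u$, contrary to separation.

(iii) The set $v$ is a type and contains $R(c)$. So it is a place, and its root is $\langle R(c)\rangle_v$. If $d\in v$ is a common lower bound of $a$ and $b$, then $c;d\in u$ is a common lower bound of $c;a$ and $c;b$. Thus the map is well defined, and it takes the root to $\langle c\rangle_u$.

For injectivity, let $a,b\in v$ and suppose that $e\rhd(c;a)=e\rhd(c;b)$ with $e\in u$. Put $d=e\rhd c\in u$. Then $d;a=d;b$, so $R(d)\rhd a=R(d)\rhd b$. Since $d\le c;R(d)$, we have $R(d)\in v$. Hence $a\sim_v b$.

Finally, $\langle a\rangle_v\,b$ and $\langle c;a\rangle_u\,b$ are both defined exactly when $c;a;b\in u$, and then they correspond under the map. ∎

Call a set $\mathcal U$ of places **separating** if, whenever $a\not\le b$, some member of $\mathcal U$ separates $a$ from $b$. We use two further conditions.

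- **(Fwd)** If $u\in\mathcal U$ and $u\cdot c\neq\emptyset$, then $u\cdot c\in\mathcal U$.
- **(Back)** If $R(a)\in u\in\mathcal U$, then there is $v\in\mathcal U$ with $a\in v$ and $v\cdot a=u$.

**Proposition 5.** *Let $\mathcal U$ be a separating set of places. If $R\in\sigma$, assume also (Fwd) and (Back). Then $\mathfrak A$ has a representation that is a union of closed copies of cones $C_u$ with $u\in\mathcal U$.*

*Proof.* Call an action *good* if it is such a union. The disjoint union $X_0$ of the cones $C_u$, for $u\in\mathcal U$, is good. It is faithful by Lemma 4(ii). This finishes the proof if $R\notin\sigma$.

Suppose $R\in\sigma$. By (Fwd) and Lemma 4(iii), every point $p$ of a good action has its type in $\mathcal U$ and is the root of a closed copy of $C_{\operatorname{tp}(p)}$.

Given a good action $X_n$, consider each pair $(p,a)$ with $p\in X_n$ and $R(a)\in u=\operatorname{tp}(p)$. Choose $v$ as in (Back), and take a fresh copy of $C_v$. By Lemma 4(iii), it contains a closed copy of $C_u$ rooted at $\langle a\rangle_v$. Identify this copy with the closed copy of $C_u$ rooted at $p$ in $X_n$. Let $X_{n+1}$ be the result of doing this for all pairs.

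Each identification is an isomorphism between closed subsets, and different new cones overlap only inside $X_n$. So no two points of $X_n$, or of any one new cone, are identified. The partial maps agree on all overlaps, and $X_n$ and the new cones are closed in $X_{n+1}$. Thus $X_{n+1}$ is a good action. The root of the cone attached for $(p,a)$ is sent to $p$ by $a$.

The union $\bigcup_nX_n$ is a faithful good action. In it, every point at which $R(a)$ is defined has an $a$-preimage. So it preserves $R$. ∎

For later use, note that this proof needs only two facts about $\mathfrak A$: that $\le$ is a partial order, and that the conclusions of Lemma 4 hold for the members of $\mathcal U$.

## 3. Meet-complete representations

**Theorem 6.** *Suppose $\sigma$ is Boolean or omits $\sqcup$. A representable $\sigma$-algebra belongs to $\mathbf M_\sigma$ if and only if it satisfies those of the following conditions that apply.*

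- **(At)** *(If $\sigma$ is Boolean.) Whenever $a\not\le b$, there is an atom $x\le a$ with $x\not\le b$.*
- **(Ld)** *(If $\sigma$ contains composition but not range.) For all $y,z$, the set $\{a:z\le y;a\}$ is closed under existing nonempty meets.*

Condition (Ld) is complete left-distributivity over meets. It says that $y;\bigwedge S=\bigwedge_{s\in S}(y;s)$ whenever $S\ne\emptyset$ and $\bigwedge S$ exists.

*Proof. Necessity.* Fix a meet-complete representation $\theta$.

For (At), take $(p,q)\in\theta(a)\setminus\theta(b)$ and let $S=\{s\le a:ps=q\}$. By meet completeness, $0$ is not the meet of $S$. So $S$ has a nonzero lower bound $x$. Let $0\neq y\le x$. If $py$ were undefined, then $y\rhd' a\in S$, giving $y\le y\rhd' a$ and hence $y=0$. So $y\in S$, and therefore $y=x$. Thus $x$ is an atom belonging to $S$, and $x\not\le b$.

For (Ld), suppose $S\ne\emptyset$, $m=\bigwedge S$, and $z\le y;s$ for all $s\in S$. If $pz=r$, then $q=py$ is defined and $qs=r$ for every $s\in S$. Hence $qm=r$. So $z\le y;m$.

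*Sufficiency.* Define the *basic* elements to be the atoms if $\sigma$ is Boolean. Otherwise let them be all elements, excluding $0$ if $0\in\sigma$. For basic $x$ put
$$u_x=\{a:a\rhd x=x\}=\{a:\operatorname{dom}x\subseteq\operatorname{dom}a\},$$
and let $\mathcal U$ be the set of all $u_x$. If $\sigma$ is Boolean, then $a\rhd x\in\{0,x\}$, so
$$\operatorname{dom}x\text{ is contained in or disjoint from each }\operatorname{dom}a.\tag{1}$$
Conditions (P1) and (P2) are immediate, and (1) gives (P3). So each $u_x$ is a place.

If $a\not\le b$, there is a basic $x\le a$ with $x\not\le b$: use (At) in the Boolean case, and $x=a$ otherwise. Then $x\le e\rhd a$ for all $e\in u_x$, so $u_x$ separates $a$ from $b$. Thus $\mathcal U$ is separating.

Two elements $a,d\in u_x$ have the same germ exactly when $x\rhd a=x\rhd d$. So every nonempty label in $C_{u_x}$ has one of the forms
$$\ell(*,\langle d\rangle)=\{a:x\rhd d\le a\},\qquad \ell(\langle c\rangle,\langle d\rangle)=\{a:x\rhd d\le c;a\}.\tag{2}$$
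The second form occurs only if composition is present. Labels of the first form are principal up-sets, so they are closed under existing meets. If $R\notin\sigma$, labels of the second form are closed under existing nonempty meets by (Ld). Proposition 5 then gives a meet-complete representation.

Now suppose $R\in\sigma$. We verify (Fwd) and (Back).

If $u_x\cdot c\ne\emptyset$, then $c\in u_x$. Put $r=R(x\rhd c)$, the identity on the image of $\operatorname{dom}x$ under $c$. Then
$$u_x\cdot c=\{a:\operatorname{dom}r\subseteq\operatorname{dom}a\}.\tag{3}$$
If $x\ne0$, then $r\neq0$. In the Boolean case, let $0\ne s\le r$. Then $\operatorname{dom}(c;s)$ meets $\operatorname{dom}x$, and so contains it by (1). Hence $s=r$ by (3), and $r$ is an atom. In all cases $r$ is basic and $u_x\cdot c=u_r$. This proves (Fwd).

Next let $R(a)\in u_x$, so that $\operatorname{dom}x\subseteq\operatorname{ran}a$. The element $y_0=(a;x)\rhd a$ lies below $a$ and has range $\operatorname{dom}x$. In the non-Boolean case put $y=y_0$. In the Boolean case use (At) to choose an atom $y\le y_0$. Its range is a nonempty subset of $\operatorname{dom}x$, and so equals $\operatorname{dom}x$ by (1) applied to $R(y)$. In either case $y$ is basic, $a\in u_y$, and $u_y\cdot a=u_x$ by (3). This proves (Back).

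By (Fwd) and Lemma 4(iii), every point of each $C_{u_x}$ is the root of a closed copy of a cone from $\mathcal U$. So all nonempty labels have the first form in (2). Proposition 5 again gives a meet-complete representation. ∎

## 4. Join-complete representations

In this section $\sigma$ is Boolean. Without intersection, a join-complete representation need not be atomic [8, §3], so atoms no longer describe all its points. We show that the type of each point is nevertheless definable from two parameters.

For $a,b\in\mathfrak A$, put
$$u_{a,b}=\{e:e\rhd a\not\le b\}.$$
Call a place **critical** if it equals some $u_{a,b}$.

**Lemma 7.**

*(i) A place $u$ is completely prime if and only if, for every $a\in u$, there is $b$ with $u=u_{a,b}$.*

*(ii) In every representation, every critical place is the type of some point.*

*Proof.* (i) Let $u$ be completely prime, and let $a\in u$. Then $a$ is an upper bound of $S=\{s\le a:s\notin u\}$ but is not its join. So $S$ has an upper bound $b$ with $a\not\le b$.

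If $e\notin u$, then $e\rhd a\in S$, so $e\notin u_{a,b}$. If $e\in u$, then $e\rhd' a\in S$, so $e\rhd' a\le b$. Since $a$ is the union of $e\rhd a$ and $e\rhd' a$, it follows that $e\rhd a\not\le b$. Hence $u=u_{a,b}$.

Conversely, suppose $a=\bigvee S\in u$ and $u=u_{a,b}$. Then $a=a\rhd a\not\le b$. So some $s\in S$ satisfies $s\rhd a=s\not\le b$, and this $s$ belongs to $u$.

(ii) Let $u=u_{a,b}$ be a place and let $\theta$ be a representation. Since $u\ne\emptyset$, we have $a\not\le b$. Choose $(p,q)\in\theta(a)\setminus\theta(b)$. If $e\in\operatorname{tp}(p)$, then $(p,q)\in\theta(e\rhd a)$, so $e\in u$. If $e\notin\operatorname{tp}(p)$, then $e\rhd' a\in\operatorname{tp}(p)\subseteq u$, so $e\notin u$ by (P3). ∎

**Theorem 8.** *Let $\sigma$ be Boolean. A representable $\sigma$-algebra belongs to $\mathbf J_\sigma$ if and only if its set $\mathcal U$ of critical places satisfies the following conditions.*

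- **(J1)** *$\mathcal U$ is separating.*
- **(J2)** *If $a\in u\in\mathcal U$, then $u=u_{a,b}$ for some $b$.*
- **(J3)** *(Fwd) holds, if composition is present.*
- **(J4)** *(Back) holds, if range is present.*

*Proof.* Let $\theta$ be a join-complete representation. Its nonempty types are completely prime places. By the two parts of Lemma 7, they are exactly the critical places, and (J2) holds.

If $(p,q)\in\theta(a)\setminus\theta(b)$, then $\operatorname{tp}(p)$ separates $a$ from $b$. This gives (J1). The set $\operatorname{tp}(p)\cdot c$ equals $\operatorname{tp}(pc)$ if $pc$ is defined, and is empty otherwise. This gives (J3). If $R(a)\in\operatorname{tp}(q)$, then $q=pa$ for some $p$, and $v=\operatorname{tp}(p)$ witnesses (J4).

Conversely, assume the conditions. Proposition 5 gives a representation that is a union of closed copies of cones of critical places. By Lemma 4(i) and (J3), every type in these cones is empty or critical. By (J2) and Lemma 7(i), every such type is completely prime. So the representation is join complete. ∎

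## 5. Finite axiomatisation and quantifier complexity

**Proposition 9.** *Each class characterised in Theorems 6 and 8 is axiomatised by one ∀∃∀ sentence.*

*Proof.* We first express the additional conditions. Being an atom is a universal property, so (At) is ∀∃∀.

Let $F$ be a subset of a poset. If $m=\bigwedge S$ with $\emptyset\ne S\subseteq F$, then $m$ is also the meet of $F_m=\{s\in F:m\le s\}$. So $F$ is closed under existing nonempty meets if and only if
$$\text{for every }m\notin F\text{ with }F_m\ne\emptyset,\text{ the set }F_m\text{ has a lower bound }n\not\le m.\tag{4}$$
Applied to $F=\{a:z\le y;a\}$, this expresses (Ld) as
$$\forall y,z,m,a\ \exists n\ \forall s\ \Big[(m\le a\ \&\ z\le y;a\ \&\ z\not\le y;m)\to\big(n\not\le m\ \&\ ((m\le s\ \&\ z\le y;s)\to n\le s)\big)\Big].$$

The relation $e\in u_{a,b}$ is quantifier-free, and $u_{a,b}\ne\emptyset$ is equivalent to $a\not\le b$. So each of the following is expressed by a universal formula:

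- $u_{a,b}$ is a place;
- $u_{a,b}$ separates $c$ from $d$;
- $u_{a,b}=u_{a',b'}$;
- $u_{a,b}\cdot c=u_{a',b'}$.

Each of (J1)–(J4) therefore has the form $\forall\bar x(\alpha\to\exists\bar y\,\beta)$ with $\alpha$ and $\beta$ universal. For (J3), include among $\bar x$ a witness for $u\cdot c\ne\emptyset$. Such sentences are ∀∃∀.

Let $\varphi$ be the conjunction of the applicable conditions. The representable algebras are closed under isomorphism and subalgebras. They are also closed under ultraproducts, by taking the ultraproduct of the representations. So they are the models of a universal theory $T$, and $T\cup\{\varphi\}$ axiomatises our class. For many signatures a finite $T$ is known [4, 5, 6], and then we are done. The following argument works for all of them.

The family $\mathcal U$ used in the relevant theorem is uniformly definable from one or two parameters. Each cone is a definable set modulo a definable equivalence relation, with at most one extra point, and its action is definable. Hence there is a single first-order sentence $\psi$ asserting that:

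1. $\le$ is a partial order;
2. every $u\in\mathcal U$ is a place whose cone is well defined and satisfies the conclusions of Lemma 4;
3. $\mathcal U$ satisfies the hypotheses of Proposition 5;
4. in every cone $C_u$ with $u\in\mathcal U$, all labels are closed under existing nonempty meets (for $\mathbf M_\sigma$), or all types are completely prime (for $\mathbf J_\sigma$).

The first alternative in item 4 is first-order by (4). The second is first-order because a set $w$ is completely prime exactly when no $m\in w$ is the join of $\{s\le m:s\notin w\}$.

The proofs above show that $T\cup\{\varphi\}\models\psi$. By the note after Proposition 5, *every* $\sigma$-algebra satisfying $\psi$ has a representation of the required kind. By compactness, $T_0\cup\{\varphi\}\models\psi$ for some finite $T_0\subseteq T$. The conjunction of $T_0$ and $\varphi$ is the required sentence. ∎

The Boolean case of the next result is essentially in [7, 8]. We give a chain argument that also covers the new case.

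**Proposition 10.** *There is no ∃∀∃ axiomatisation of*

*(i) $\mathbf M_\sigma$ or $\mathbf J_\sigma$, if $\sigma$ is Boolean;*

*(ii) $\mathbf M_\sigma$, if $\{\rhd,;\}\subseteq\sigma\subseteq\{\rhd,;,\wedge,0,D,1'\}$.*

*Proof.* Let $\Pi_n$ be the partition of $Y=[0,\infty)$ into the $2^n$ half-open dyadic intervals of length $2^{-n}$ in $[0,1)$ and the intervals $[k,k+1)$ for integers $k\ge1$. Let $\mathcal E_n$ consist of the unions of finitely or cofinitely many blocks of $\Pi_n$.

In case (i), let $\mathfrak C_n=\{\mathrm{id}_E:E\in\mathcal E_n\}$. In case (ii), add a point $p$ to $Y$. Let $\mathfrak C_n$ consist of $\mathrm{id}_E$ and $\mathrm{id}_{E\cup\{p\}}$ for $E\in\mathcal E_n$, together with $f_z=\{(p,z)\}$ for each left endpoint $z$ of a block of $\Pi_n$.

In both cases $\mathfrak C_0\subseteq\mathfrak C_1\subseteq\cdots$ is a chain of $\sigma$-algebras. Let $\mathfrak C$ be its union. Every bijection $\Pi_0\to\Pi_n$ induces an isomorphism $\mathfrak C_0\to\mathfrak C_n$.

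Suppose $\mathfrak C_0\models\chi(\bar a)$, where $\chi$ is ∀∃. The tuple $\bar a$ mentions only finitely many blocks: those included in a finite union, those omitted from a cofinite union, and those containing the value of some $f_z$ in the tuple. After applying an automorphism, we may assume that $[0,1)$ is not mentioned.

For each $n$ there is then a bijection $\Pi_0\to\Pi_n$ fixing all mentioned blocks. The induced isomorphism fixes $\bar a$, so $\mathfrak C_n\models\chi(\bar a)$. Since ∀∃ formulas are preserved by unions of chains, $\mathfrak C\models\chi(\bar a)$. Thus $\mathfrak C$ satisfies every ∃∀∃ sentence true in $\mathfrak C_0$.

In the given representation of $\mathfrak C_0$, every nonempty label is a principal up-set. So $\mathfrak C_0\in\mathbf M_\sigma$. However, $\mathfrak C\notin\mathbf M_\sigma$:

- In case (i) there is no atom below $\mathrm{id}_{[0,1)}$, so (At) fails.
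- In case (ii) the elements $e_n=\mathrm{id}_{[0,2^{-n})}$ have meet $\emptyset$, while $f_0;e_n=f_0$ for every $n$. So (Ld) fails.

Finally, in case (i) both $\mathfrak C_0$ and $\mathfrak C$ are Boolean algebras. Any representation $\theta$ of either makes it a field of subsets of $\theta(\mathrm{id}_Y)$. By De Morgan's laws, $\theta$ is join complete exactly when it is meet complete. So $\mathfrak C_0\in\mathbf J_\sigma$ and $\mathfrak C\notin\mathbf J_\sigma$. ∎

## 6. The non-elementary cases

The construction rests on a simple contrast. For every real $r>0$, the unit interval is a finite union of sets of measure less than $r$. For infinitesimal $r$ this fails.

### 6.1 The lattice

Let $B$ be the Boolean algebra of finite unions of intervals $[r,s)\subseteq[0,1)$, and let $\mu$ be Lebesgue measure. Give $B$ the metric $d(x,y)=\mu(x\mathbin\triangle y)$. Union and intersection are continuous, and complementation $x\mapsto x^c$ is an isometry.

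The closure of an up-set of $B$ is an up-set: if $x_n\to x\subseteq y$, then $x_n\cup y\to y$. Dually, the closure of a down-set is a down-set. Hence the interior of an up-set is an up-set.

Write $\rho(W)=\operatorname{int}\operatorname{cl}W$. The regular open subsets of $B$, those with $\rho(W)=W$, form a complete Boolean algebra. Its binary meets are intersections, and its joins are given by $\rho(\bigcup_i W_i)$. Define
$$L=\{a\subseteq B: a\text{ is a regular open up-set}\}.$$
This set is closed under those meets and joins. So $L$ is a complete distributive lattice, with bounds $\emptyset$ and $B$. The map
$$\iota(a)=\{x^c:x\notin\operatorname{cl}a\}$$
is an order-reversing involution of $L$.

For $x\in B$ and $\delta>0$, define elements of $L$ by
$$U(x,\delta)=\rho\{z:\mu(x\setminus z)<\delta\},\qquad V(x,\delta)=\rho\{z:\mu(z\setminus x)>\delta\}.$$
We need three facts.

- **(L1)** $x\in U(x,\delta)$, and every $z\in U(x,\delta)$ satisfies $\mu(x\setminus z)\le\delta$.
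- **(L2)** $x\notin V(x,\delta)$, and $V(x,\delta)$ contains every $z$ with $\mu(z\setminus x)>\delta$.
- **(L3)** If $a,b\in L$ and $a\not\subseteq b$, then $a\setminus b$ contains a ball of positive radius.

The first two hold because $W\subseteq\rho(W)\subseteq\operatorname{cl}W$ for open $W$. For (L3), the open set $a\setminus\operatorname{cl}b$ is nonempty, since otherwise $a\subseteq\rho(b)=b$.

**Lemma 11.** *No injective map from $L$ to a power set preserves binary meets and all joins. No such injective map preserves binary joins and all nonempty meets.*

*Proof.* Suppose $h$ preserves binary meets and all joins. Put $c=V(\emptyset,1/4)$. Then $c\ne B$ by (L2). We show that $h(c)=h(B)$.

Let $w\in h(B)$, and put $P=\{a\in L:w\in h(a)\}$. This is an up-set closed under binary meets. Since $h$ preserves joins, $b=\bigvee(L\setminus P)$ is not in $P$. So $b\ne B$.

As $b$ is regular open, $B\setminus\operatorname{cl}b$ is a nonempty open down-set. It therefore contains a neighbourhood of the element $\emptyset$ of $B$. So there is $r>0$ such that $\mu(x)<r$ implies $x\notin b$.

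Partition $[0,1)$ into intervals $x_1,\dots,x_n$ of length less than $r$, and put $a_i=U(x_i,1/(2n))$. Since $x_i\in a_i\setminus b$, we have $a_i\not\subseteq b$, and hence $a_i\in P$. Thus $\bigcap_i a_i\in P$.

By (L1), every $z\in\bigcap_i a_i$ has $\mu(z)\ge1/2$. By (L2), $\bigcap_i a_i\subseteq c$. So $c\in P$, that is, $w\in h(c)$. Hence $h$ is not injective.

If an injective map $g$ preserved binary joins and all nonempty meets, then $h(a)=g(B)\setminus g(\iota(a))$ would be injective and would preserve binary meets and all joins. We have just ruled this out. ∎

### 6.2 Its ultrapower

Form the three-sorted structure $(L,B,\mathbb R)$, with the lattice, Boolean and ordered field structure, the membership relation between $B$ and $L$, and the maps $\mu$, $V$ and $\iota$. Let $(L^*,B^*,\mathbb R^*)$ be its ultrapower by a nonprincipal ultrafilter on $\mathbb N$.

By Łoś's theorem, we may regard the elements of $L^*$ as up-sets of $B^*$. The order is inclusion, and binary meet is intersection. Facts (L2) and (L3) remain true, with $\delta$ and the radius in $\mathbb R^*$.

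**Lemma 12.** *The lattice $L^*$ has a bounded lattice embedding into a power set that preserves all existing joins, and another that preserves all existing meets.*

*Proof.* For $x\in B^*$ and $0<\varepsilon\in\mathbb R^*$, put
$$G(x,\varepsilon)=\{y\in B^*:d(x,y)\le k\varepsilon\text{ for some standard }k\in\mathbb N\}.$$
Each such set contains $x$. It is closed under binary unions, because $d(x,y\cup z)\le d(x,y)+d(x,z)$. Let $\mathcal G$ be the family of all these sets, and define
$$h(a)=\{G\in\mathcal G:a\cap G\ne\emptyset\}.$$
This map is monotone and preserves the bounds.

*Binary meets.* If $y\in a\cap G$ and $z\in b\cap G$, then $y\cup z\in a\cap b\cap G$, because $a$ and $b$ are up-sets. So $h(a\cap b)=h(a)\cap h(b)$.

*Joins.* Let $S$ be any subset of $L^*$, internal or not, that has a join $a$. Suppose that $G=G(x,\varepsilon)$ meets $a$ but meets no member of $S$. Choose $y\in a\cap G$.

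Let $z\in s\in S$. If $\mu(z\setminus y)\le\varepsilon$, then $d(x,y\cup z)\le d(x,y)+\varepsilon$. This would give $y\cup z\in s\cap G$, which is impossible. So $\mu(z\setminus y)>\varepsilon$, and $z\in V(y,\varepsilon)$ by (L2).

Thus $V(y,\varepsilon)\in L^*$ is an upper bound of $S$. But $y\in a\setminus V(y,\varepsilon)$, contradicting $a=\bigvee S$. Hence $h(a)=\bigcup h[S]$.

*Injectivity.* Suppose $a\not\subseteq b$. By (L3), $a\setminus b$ contains a ball with some centre $x$ and some positive radius $r\in\mathbb R^*$. Take an infinite positive $N\in\mathbb R^*$. Then $G(x,r/N)$ lies inside that ball, so it belongs to $h(a)\setminus h(b)$.

So $h$ is the first embedding. Since $\iota$ is an order-reversing involution of $L^*$, the map $a\mapsto\mathcal G\setminus h(\iota(a))$ is the second. ∎

**Proof of Theorem 3.** By Lemma 11, $L$ is in neither jCRL nor mCRL. By Lemma 12, $L^*$ is in both. The two lattices are elementarily equivalent. ∎

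### 6.3 Completion of the classification

**Proof of Theorem 1.** Let $\sigma$ be admissible and not Boolean. Then it contains neither $\rhd'$ nor $A$. Make any bounded distributive lattice $K$ into a $\sigma$-algebra $K_\sigma$ as follows:

- interpret composition, $\wedge$ and $\rhd$ as meet;
- interpret $\sqcup$ as join, and $0$ and $1'$ as the bounds;
- put $a[b]=D(a)=R(a)=a$.

The order of $K_\sigma$ is the lattice order. The algebras $L_\sigma$ and $L^*_\sigma$ are elementarily equivalent.

If $h$ is a bounded lattice embedding of $K$ into a power set, then $a\mapsto\mathrm{id}_{h(a)}$ is a representation of $K_\sigma$. So Lemma 12 gives $L^*_\sigma\in\mathbf J_\sigma\cap\mathbf M_\sigma$.

On the other hand, any representation $\theta$ of $L_\sigma$ sends every element to a subset of the single function $\theta(B)$. On subsets of one function, $\rhd$ is intersection and $\sqcup$ is union. By Lemma 11, $\theta$ is not join complete. If $\sqcup\in\sigma$, it is not meet complete either.

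Thus $\mathbf J_\sigma$ is not closed under elementary equivalence, and neither is $\mathbf M_\sigma$ when $\sqcup\in\sigma$. Proposition 9 covers all the remaining classes. This proves (a), (b) and (c).

Under the hypotheses of (d), neither condition of Theorem 6 applies, so $\mathbf M_\sigma$ contains every representable algebra. Proposition 10 covers all the other elementary cases. ∎

**Proof of Corollary 2.** For $(;,\wedge,A,R)$, meet and join completeness coincide, by [7, §2] applied to the reduct without $R$. The only condition of Theorem 6 that applies is (At). It implies atomicity, by taking $b=0$. Conversely, if the algebra is atomic and $a\not\le b$, then any atom below the nonzero element $A(a\wedge b);a$ witnesses (At).

The operations of $(;,\wedge,D)$ are monotone, so they define none of $\rhd'$, $\sqcup$ and update. They do not define range, since the algebras in Proposition 10(ii) are not closed under it. So this signature is admissible and non-Boolean, and only (Ld) applies. The remaining assertions follow from Theorems 6 and 1. ∎
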